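# A short proof of the Demailly–Hacon–Păun extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the plt extension theorem of Demailly, Hacon and Păun from the classical Ohsawa–Takegoshi–Manivel theorem for smooth metrics, applied on affine open sets. The proof needs no extension theorem for singular metrics, no regularization, and no limit of plurisubharmonic functions. The only limit is taken in a fixed finite-dimensional space of meromorphic sections.

## 1. Introduction

We work over ℂ and write line bundles additively.

### The theorem

Let $X$ be a smooth projective variety and $S+B$ a ℚ-divisor with simple normal crossing support. Assume that $S$ is prime, $S\not\subset\operatorname{Supp}B$ and $\lfloor B\rfloor=0$. Put $L=K_X+S+B$.

Let $\pi:\tilde X\to X$ be a log resolution, and write
$$\tilde L:=K_{\tilde X}+\tilde S+\tilde B=\pi^*L+\tilde E .$$
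Here $\tilde S$ is the strict transform of $S$, and $\tilde B,\tilde E$ are effective without common components. As in [DHP], $\pi$ is chosen so that the components of $\tilde B$ are disjoint. For a prime divisor $P\subset\tilde S$ put
$$\sigma_P=\sup_H\ \inf\{\operatorname{mult}_P(G|_{\tilde S}) : 0\le G\sim_{\mathbb Q}\tilde L+H,\ \tilde S\not\subset \operatorname{Supp}G\},$$
where $H$ runs over the ample ℚ-divisors. The infimum increases as $H$ shrinks, so $\sigma_P$ is the coefficient of $P$ in $N_\sigma(\|\tilde L\|_{\tilde S})$. If $\tilde B|_{\tilde S}=\sum b_PP$, the extension obstruction divisor is
$$\Xi=\sum_P\min(\sigma_P,b_P)\,P .$$

**Theorem A** ([DHP, Theorem 1.7]). *Assume that*

1. *$L\sim_{\mathbb Q}D\ge0$ with $S\subset\operatorname{Supp}D\subset\operatorname{Supp}(S+B)$;*
2. *$S\not\subset\operatorname{Supp}N_\sigma(L)$; that is, for every ample ℚ-divisor $H$, some effective ℚ-divisor $G\sim_{\mathbb Q}L+H$ does not contain $S$.*

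*Let $m\ge2$ be an integer such that $mL$ is Cartier, and let $u\in H^0(S,mL|_S)$ satisfy*
$$\operatorname{div}(\pi^*u)+m\tilde E|_{\tilde S}\ge m\Xi .$$
*Then $u$ extends to a section of $mL$ on $X$.*

The condition $m\ge 2$ is implicit in [DHP], whose proof divides by $m-1$. It is necessary: for $m=1$, an elliptic curve with $S$ a point and $B=0$ is a counterexample, by the residue theorem.

### Previous proofs

The proof in [DHP] starts from a known fact, due to the methods of Siu [Si] and Hacon–McKernan [HM]: all powers $u^k$ extend after twisting by a fixed ample divisor. The difficulty is to remove the twist, and [DHP] does this in three stages.

- It proves a new Ohsawa–Takegoshi theorem in which the metric on $\mathcal O(S)$ is singular (Theorem 4.1 there).
- For each $k$ it runs an infinite iteration on quasi-plurisubharmonic potentials, controlled by the Hörmander–Tian integrability estimate (Theorem 5.3 there).
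- It takes a second limit to obtain a singular metric on $L$, and applies Theorem 4.1 to that metric.

The simplest proof previously known to me is that of Chan and Choi [CC]. They also remove the hypothesis $\operatorname{Supp}D\subset\operatorname{Supp}(S+B)$. Their proof keeps the same plan: an $L^2$ extension theorem for singular weights, an approximation argument for weights with arbitrary singularities, and the construction of a limit metric.

Recently Cao and Păun [CP] proved an extension theorem for dlt pairs, building on an idea that they credit to the OpenAI manuscript *Minimal metrics and interior injectivity for nef adjoints*. They show that a metric with minimal singularities has zero Lelong numbers, and then adapt the approximate $\bar\partial$-solutions of [CDM]. Their theorem allows $S$ to be reducible, which we do not. It assumes that the log canonical divisor is nef and that $m$ is sufficiently divisible, so it does not contain Theorem A.

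### What is new

We remove the twist directly, by giving a one-page proof of the following statement.

**Theorem B.** *Let $X$ be smooth and projective, $S$ a smooth prime divisor, and $B\ge0$ a ℚ-divisor not containing $S$ such that $(S,B|_S)$ is klt. Assume that $L=K_X+S+B$ satisfies hypothesis 1 of Theorem A. Let $m\ge2$ with $mB$ integral, and let $u\in H^0(S,mL|_S)$.*

*Suppose there is an effective divisor $A$, not containing $S$, such that for infinitely many $k$ the section $u^k$ extends to a meromorphic section of $kmL$ with poles bounded by $A$. Then $u$ extends holomorphically to $X$.*

Two ideas account for the simplification.

- We build all metrics from one extension of $u^k$ and from the section defining $D$, rescaled to the size $M$ of that extension. For an extremal extension, a single application of the classical theorem gives $M^2\le CM$.
- We pass to the limit with meromorphic extensions of $u$ rather than with metrics. These extensions lie in a fixed finite-dimensional space, and Fatou's lemma shows that their limit has no poles. Every metric we use is therefore smooth on a Zariski open set, and the classical theorem suffices.

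Using $D$ to define a metric on $\mathcal O(S)$ is an idea of [DHP]. Combining an extremal extension with Hölder's inequality goes back to Berndtsson–Păun [BP], and is also used in [DHP].

Section 2 states the classical theorem, and Section 3 proves Theorem B. Section 4 proves the known twisted extension statement, which [DHP] quotes, and deduces Theorem A. Section 5 is not needed for Theorem A; it shows that the method also gives the improvement of Chan and Choi.

## 2. The classical extension theorem

We use the following theorem of Ohsawa–Takegoshi [OT] and Manivel [Ma]. It is the codimension one case of [De2, Theorem 12.6]; see also [De1]. We write $\Theta$ for curvature.

**Theorem OT.** *Let $\Omega$ be a Stein manifold, $Z\subset\Omega$ a smooth hypersurface with canonical section $s$, and $F$ a line bundle. Give $F$ and $\mathcal O(Z)$ smooth hermitian metrics such that, for a constant $\alpha\geq1$,*
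$$\Theta(F)\ge0,\qquad \Theta(F)\ge\alpha^{-1}\Theta(\mathcal O(Z)),\qquad \|s\|\le e^{-\alpha}.$$
*Then every $L^2$ holomorphic section $v$ of $K_Z+F|_Z$ extends to a holomorphic section $V$ of $K_\Omega+Z+F$ with*
$$\int_\Omega\frac{\|V\|^2}{\|s\|^2(\log\|s\|)^2}\le C_0\int_Z\|v\|^2 .$$
*Here $\|V\|^2$ and $\|v\|^2$ are the natural volume forms, and $C_0$ depends at most on $\dim\Omega$.*

We restate this in a convenient notation. Fix smooth metrics $|\cdot|$ on $K_X$ and on the line bundles of $S$, of $A$, and of the components of $B$. They induce metrics on all ℚ-linear combinations of these bundles. They also induce volume forms on $X$ and, by adjunction, on $S$; we omit these from integrals.

Let $s$ and $a$ be the canonical sections of $S$ and $A$, with the metrics scaled so that $|s|,|a|\le1$. For $B=\sum b_jY_j$, write $|s_B|=\prod|s_{Y_j}|^{b_j}$, and similarly for other divisors.

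An **$F$-weight** on an open set $\Omega$ is a smooth function $w>0$ such that the metric $|\cdot|^2/w$ on the ℚ-line bundle $F$ has semipositive curvature. We use two standard rules.

- If $f_1,\dots,f_j$ are holomorphic sections of $qF$ without common zero on $\Omega$, then $(\sum|f_i|^2)^{1/q}$ is an $F$-weight.
- If $w_i$ is an $F_i$-weight and $c_i\in\mathbb Q_{\ge0}$, then $\prod w_i^{c_i}$ is a $(\sum c_iF_i)$-weight.

**Lemma 1.** *Let $\Omega\subset X$ be an affine open set meeting $S$, let $F$ be a line bundle, and let $\nu\in\mathbb Q_{>0}$. Let $w$ be an $F$-weight and $w'$ an $(F-\nu S)$-weight on $\Omega$ such that*
$$\theta:=|s|^{2\nu}w'/w\le1 .$$
*Then every $v\in H^0(S,K_S+F|_S)$ with $\int_{S\cap\Omega}|v|^2/w<\infty$ extends from $S\cap\Omega$ to a holomorphic section $V$ of $K_X+S+F$ on $\Omega$ with*
$$\int_\Omega\frac{|V|^2}{w\,|s|^2(1-\log\theta)^2}\le C_\nu\int_{S\cap\Omega}\frac{|v|^2}{w}.$$
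*The constant $C_\nu$ depends only on $\nu$ and $\dim X$.*

*Proof.* Put $\alpha=\max(1,1/\nu)$. Give $F$ the metric $|\cdot|^2/w$, and give $\mathcal O(S)$ the metric $e^{-2\alpha}(w'/w)^{1/\nu}|\cdot|^2$. The hypotheses say that $\Theta(F)\ge0$ and $\Theta(F)\ge\nu\,\Theta(\mathcal O(S))$. Since $\alpha^{-1}\le\nu$, they imply $\Theta(F)\ge\alpha^{-1}\Theta(\mathcal O(S))$. Also $\|s\|^2=e^{-2\alpha}\theta^{1/\nu}$, so
$$\alpha\le-\log\|s\|\le\alpha(1-\log\theta).$$
Now apply Theorem OT. ∎

We will also use the elementary fact that an $L^2$ holomorphic section on a dense Zariski open set extends holomorphically to $X$.

## 3. Proof of Theorem B

We may assume $u\neq0$. Choose $q$ and $d\in H^0(X,qL)$ with $\operatorname{div}d=qD$ and $|d|\le1$. Put
$$\delta=|d|^{2/q},\qquad \nu=\operatorname{mult}_SD>0 .$$

For a positive multiple $N$ of $m$, let $\mathcal E_N$ be the set of meromorphic sections $U$ of $NL$ such that $aU$ is holomorphic and $U|_S=u^{N/m}$. It is a finite-dimensional affine space, and by hypothesis it is nonempty for infinitely many $N$. For $U\in\mathcal E_N$ put
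$$M(U)=\sup_X|aU|^{2/N}.$$

The letter $C$ denotes constants that are **independent of $N$ and $U$**.

By the support hypothesis, there is $\eta\in(0,1]$ with $\eta D\le S+B$. Hence
$$|s|^2|s_B|^2\le C\delta^{\eta}.\tag{1}$$

### Step 1. The basic estimate

**Lemma 2.** *Let $U\in\mathcal E_N$ and $\ell\in\{m,N\}$. Then there is $V\in\mathcal E_\ell$ with*
$$\int_X\frac{|V|^2\,|a|^{2\ell/N}}{|aU|^{2(\ell-2)/N}}\le C\,M(U).\tag{2}$$

*Proof.* Write $M=M(U)$. Choose an affine open set $\Omega$ that meets $S$ and avoids $A$, $B$, $D-\nu S$ and the zeros of $U$. On $\Omega$ we have two $L$-weights,
$$\rho=|U|^{2/N},\qquad \tau=\big(\rho^{qN}+(M\delta)^{qN}\big)^{1/(qN)}=\big(|U^q|^2+M^{qN}|d^N|^2\big)^{1/(qN)}.$$
They satisfy
$$M\delta\le\tau\le\rho+M\delta\le2M|a|^{-2/N}.\tag{3}$$

Write $\ell L=K_X+S+F$, where $F=B+(\ell-1)L$. Apply Lemma 1 to $v=u^{\ell/m}$ with
$$w=|s_B|^2\rho^{\ell-2}\,\tau,\qquad w'=|s_B|^2\rho^{\ell-2}\,\frac{M\delta}{|s|^{2\nu}},\qquad \theta=\frac{M\delta}{\tau}\le1 .$$
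Here $w'$ is an $(F-\nu S)$-weight because $d/s^{q\nu}$ is holomorphic and nowhere zero on $\Omega$.

On $S$ we have $\tau=\rho=|u|^{2/m}$. Therefore
$$\int_{S\cap\Omega}\frac{|v|^2}{w}=\int_S\frac{|u|^{2/m}}{|s_B|^2}.$$
This number is finite because $(S,B|_S)$ is klt, and it does not depend on $N$, $U$ or $\ell$.

On $\Omega$ we use $(1-\log\theta)^2\le C\theta^{-\eta}$, then (1), then (3) and $\eta\le 1$:
$$w|s|^2(1-\log\theta)^2\le C\delta^\eta\rho^{\ell-2}\,\tau\Big(\frac{\tau}{M\delta}\Big)^{\eta}=CM\rho^{\ell-2}\Big(\frac\tau M\Big)^{1+\eta}\le CM\rho^{\ell-2}|a|^{-4/N}.$$
Since $\rho^{\ell-2}|a|^{-4/N}=|aU|^{2(\ell-2)/N}|a|^{-2\ell/N}$, the extension $V$ given by Lemma 1 satisfies (2).

Finally, $2\le\ell\le N$, $|a|\le1$, and $|aU|$ is bounded. So (2) shows that $aV$ is $L^2$, hence holomorphic on $X$. Thus $V\in\mathcal E_\ell$. ∎

### Step 2. Take $\ell=N$: extremal extensions are uniformly bounded

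Let $N>2$ with $\mathcal E_N\ne\emptyset$. The function
$$J(U)=\int_X|aU|^{4/N}$$
is positive, continuous and proper on $\mathcal E_N$. Let $U=U_N$ minimize it, and let $V\in\mathcal E_N$ be given by Lemma 2 with $\ell=N$. Minimality and Hölder's inequality give
$$J(U)\le J(V)\le\Big(\int_X\frac{|aV|^2}{|aU|^{2(N-2)/N}}\Big)^{2/N}J(U)^{1-2/N}.$$
By (2), it follows that $J(U)\le CM(U)$.

Now cover $X$ by finitely many fixed charts with frames for $mL$ and $A$. In each chart, $|aU|^{4/N}$ equals $|f|^{4/N}$ for a holomorphic function $f$, up to a factor between $C^{-1}$ and $C$. The sub-mean value inequality for $|f|^{4/N}$ gives $M(U)^2\le CJ(U)$.

Together these say $M(U)^2\le CM(U)$. Hence
$$M(U_N)\le C.\tag{4}$$

### Step 3. Take $\ell=m$: the poles disappear in the limit

Apply Lemma 2 to $U_N$ with $\ell=m$. By (4), we obtain $V_N\in\mathcal E_m$ with
$$\int_X|V_N|^2\,|a|^{2m/N}\le C\,M(U_N)^{m-1}\le C .$$
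In particular, the sections $aV_N$ are bounded in the finite-dimensional space $H^0(X,mL+A)$. So a subsequence of $(V_N)$ converges to some $V\in\mathcal E_m$.

Outside $A$ we have $|a|^{2m/N}\to1$. Fatou's lemma therefore gives $\int_X|V|^2\le C$. Hence $V$ is holomorphic on $X$, and $V|_S=u$. This proves Theorem B. ∎

## 4. Proof of Theorem A

It remains to extend the powers of $u$ with bounded poles. This part is known, and it does not use $D$. The argument is Siu's induction [Si], adapted to a boundary as in [HM]; see also [Pa].

**Proposition 3.** *Let $(X,S+B)$ be as in Section 1, with the components of $B$ disjoint, and assume hypothesis 2 of Theorem A. Define $\sigma_P$ and $\Xi$ using $\pi=\mathrm{id}$. Suppose that $mB$ is integral and that $0\neq u\in H^0(S,mL|_S)$ satisfies $\operatorname{div}u\ge m\Xi$.*

*Then there is an effective divisor $A$, not containing $S$, such that $u^k\,a|_S$ extends to a section of $kmL+A$ for every $k\geq 1$.*

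*Proof.* The components $P$ of $B|_S=\sum b_PP$ are smooth and disjoint. Let $\Phi$ be the sum of those terms $b_PP$ for which $\operatorname{ord}_Pu\ge mb_P$. Then $\operatorname{div}u\ge m\Phi$, and the hypothesis on $u$ gives
$$\operatorname{ord}_Pu\ge m\sigma_P\quad\text{for each component $P$ of $B|_S$ not in $\Phi$.}\tag{5}$$

For $p=km+r$ with $k\geq0$ and $0\le r<m$, put
$$L_p=p(K_X+S)+\lfloor pB\rfloor,\qquad B_p=\lfloor(p+1)B\rfloor-\lfloor pB\rfloor,\qquad Z_p=k\operatorname{div}u+\lfloor r\Phi\rfloor .$$
Then $L_p=kmL+L_r$, and $B_p=B_r$ is reduced. Choose an effective divisor $A$, not containing $S$, so ample that $H^0(X,A)\to H^0(S,A|_S)$ is onto and, for $0\le r<m$:

- $L_r+B_r+A$ is ample;
- $(L_r+A)|_S-\lfloor r\Phi\rfloor$ is globally generated.

The second condition implies that $(L_p+A)|_S-Z_p$ is globally generated for every $p$.

We prove by induction on $p$ that *every section of $(L_p+A)|_S$ vanishing on $Z_p$ extends to $X$.* The case $p=km$ gives the proposition, and the case $p=0$ holds by the choice of $A$.

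Assume the statement for $p=km+r$. Let $v$ be a section of $(L_{p+1}+A)|_S$ vanishing on $Z_{p+1}$. Write
$$L_{p+1}+A=K_X+S+F,\qquad F=L_p+A+B_p=kmL+2H,$$
where $H=\frac12(L_r+B_r+A)$ is ample.

*The weight.* By induction and global generation, there are sections $T_i\in H^0(X,L_p+A)$ whose restrictions to $S$ generate the ideal of $Z_p$.

Let $R$ be the sum of the components of $B_p|_S$ that are not in $\Phi$. It is a smooth divisor, and
$$Z_p+B_p|_S-Z_{p+1}\le R.\tag{6}$$
Indeed, (6) is an equality for $r<m-1$, and for $r=m-1$ it follows from $\operatorname{div}u\ge m\Phi$.

Let $\gamma$ be a general section of $j(kmL+H)$, with $j$ sufficiently divisible, and put $G=\frac1j\operatorname{div}\gamma$. By hypothesis 2, $G$ does not contain $S$. For each of the finitely many components $P$ of $R$, the definition of $\sigma_P$ and (5) give
$$\operatorname{mult}_P(G|_S)<km\sigma_P+1\le\operatorname{mult}_P(Z_p+B_p|_S).\tag{7}$$
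For $k=0$, these properties of $G$ hold simply because $H$ is ample.

Let $w_H$ be an $H$-weight on all of $X$ with strictly positive curvature. For a small rational $\varepsilon>0$ put
$$w=\Big(|s_{B_p}|^2\sum_i|T_i|^2\Big)^{1-\varepsilon}\big(|\gamma|^{2/j}w_H\big)^{\varepsilon}.$$
This function is bounded on $X$. It is an $F$-weight on some affine open set $\Omega$ meeting $S$, and there its curvature dominates a Kähler form of $X$.

*Integrability.* On $S$ we have $|v|^2/w\le \mathrm{const}\cdot|s_\Gamma|^{-2}$, where
$$\Gamma=(1-\varepsilon)(Z_p+B_p|_S)+\varepsilon G|_S-Z_{p+1}.$$
By (6) and then (7),
$$\Gamma\le R+\varepsilon\,(G|_S-Z_p-B_p|_S)\le(1-c\varepsilon)R+\varepsilon G' .$$
Here $c>0$ and $G'\ge0$ do not depend on $\varepsilon$, and $G'$ has no component in common with $R$.

The last divisor is klt for small $\varepsilon$. To see this, fix a log resolution of $(S,R+G')$. Since $R$ is smooth, all divisors on the resolution other than the components of $R$ have positive log discrepancy for $(S,R)$. This persists for small $\varepsilon$, while the components of $R$ acquire log discrepancy $c\varepsilon>0$. Hence $\int_S|v|^2/w<\infty$.

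*Extension.* For small $\nu>0$, the function $w$ is also an $(F-\nu S)$-weight. Apply Lemma 1 with $w'=w$ and $\theta=|s|^{2\nu}$. The denominator $w|s|^2(1-\log\theta)^2$ is bounded. So the resulting extension of $v$ is $L^2$, hence holomorphic on $X$. This completes the induction. ∎

**Proof of Theorem A.** Assume $u\ne0$. The divisors $m\tilde B$ and $m\tilde E$ are integral, and $\lfloor\tilde B\rfloor=0$ because $(X,S+B)$ is plt.

Hypothesis 2 passes to $\tilde X$. Indeed, if $\tilde H$ is ample on $\tilde X$ and $H$ is a sufficiently small ample ℚ-divisor on $X$, then
$$\tilde L+\tilde H=\pi^*(L+H)+\tilde E+(\text{ample}).$$

So Proposition 3 applies on $\tilde X$ to $\tilde u=\pi^*u\cdot s_{m\tilde E}|_{\tilde S}$. It gives an effective divisor $\tilde A$, not containing $\tilde S$, such that every $\tilde u^k$ has a meromorphic extension with poles bounded by $\tilde A$.

The map $\pi$ is an isomorphism over the complement of a subset of codimension at least two in $X$, and $\tilde E$ is exceptional. Hence every $u^k$ extends to a meromorphic section of $kmL$ with poles bounded by $A=\pi_*\tilde A$. This divisor does not contain $S$, so Theorem B shows that $u$ extends. ∎

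## 5. Complement: removing the support hypothesis

The following recovers the improvement of Chan and Choi [CC].

**Proposition 4.** *Theorems A and B hold without the inclusion $\operatorname{Supp}D\subset\operatorname{Supp}(S+B)$.*

*Proof.* The inclusion was used only in (1). We repeat Section 3, keeping the logarithm in the estimate. Enlarge $A$ so that it is very ample and its support contains that of $D-\nu S$, but not $S$. Put
$$\lambda=\big(2-\log(\delta|a|^2)\big)^{-2}.$$
This function is continuous and vanishes only on $S\cup A$, and $1/\lambda$ is integrable.

For $\ell=N$ put $h=a$. For $\ell=m$ let $h\in H^0(X,A)$ be a fixed section with $|h|\le1$ whose divisor has no component in common with $S+A$.

In the proof of Lemma 2, remove the zeros of $h$ from $\Omega$, and multiply both $w$ and $w'$ by $|a/h|^{2\ell/N}$. This changes neither the curvatures nor $\theta$. By (3) we have $\theta\ge\delta|a|^2/2$, so $(1-\log\theta)^{-2}\ge\lambda$. Lemma 1 and (3) now give
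$$\int_X\frac{|V|^2|h|^{2\ell/N}}{|aU|^{2(\ell-2)/N}}\cdot\frac{\lambda}{|s|^2|a|^{2/N}}\le CM(U)\int_S\frac{|u|^{2/m}}{|s_B|^2}\Big|\frac ha\Big|^{2\ell/N}\le CM(U).\tag{8}$$
The last inequality holds for large $N$, because $(S,(B+\varepsilon A)|_S)$ is klt for small $\varepsilon$.

The factor $\lambda/(|s|^2|a|^{2/N})$ is at least $\lambda$. For fixed $N$ it is also bounded below by a positive constant, so $hV$ is $L^2$ and holomorphic on $X$.

Run Step 2 with $J(U)=\int_X|aU|^{4/N}\lambda$. Hölder's inequality and (8) give $J(U_N)\le CM(U_N)$, as before. The sub-mean value and Cauchy–Schwarz inequalities give
$$M(U_N)^2\le C\Big(\int_X|aU_N|^{2/N}\Big)^2\le C\,J(U_N)\int_X\lambda^{-1}.$$
So again $M(U_N)\le C$.

For $\ell=m$, inequality (8) then gives $\int_X|V_N|^2|h|^{2m/N}\lambda\le C$. As in Step 3, a subsequence converges to a meromorphic section $V$ such that $hV$ is holomorphic, $V|_S=u$, and $\int_X|V|^2\lambda<\infty$.

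The first property shows that $V$ is holomorphic outside $\{h=0\}$. The last shows that it is holomorphic outside $S\cup A$. These two sets meet in codimension at least two, so $V$ is holomorphic on $X$. ∎
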